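# A short proof of the maximum/saddle dichotomy for two-phase torsional rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallina proved that, under volume and barycenter constraints, concentric balls are a local maximum of the two-phase torsional rigidity if the core has the larger coefficient, and a saddle if it has the smaller one. We prove this with one trial vector field and one trial function. We solve no transmission problem and compute no second shape derivative. The argument also gives a quantitative maximality estimate for star-shaped pairs that are only uniformly close to the balls.

## 1. The theorem and what is new

Fix $N\ge2$, $0<R<1$ and $\sigma_c>0$. For bounded open sets $D,\Omega\subset\mathbb R^N$ with $\overline D\subset\Omega$, let $\sigma=\sigma_c$ in $D$ and $\sigma=1$ in $\Omega\setminus D$. Any other shell coefficient reduces to $1$ by scaling. Let $u\in H_0^1(\Omega)$ solve $-\operatorname{div}(\sigma\nabla u)=1$, and put
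$$E(D,\Omega)=\int_\Omega u=\int_\Omega\sigma|\nabla u|^2,\qquad E_0=E(B_R,B_1).$$
Call $(D,\Omega)$ *admissible* if $|D|=|B_R|$, $|\Omega|=|B_1|$ and $\int_\Omega x\,dx=0$.

Write $S=\partial B_1$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(S)$. Set
$$m=(1-\sigma_c^{-1})R^{N+2}.$$
Then $m<1$, and $m$ has the sign of $\sigma_c-1$.

Let $C_b^1$ be the space of bounded $C^1$ vector fields on $\mathbb R^N$ with bounded derivative. A *path* is a $C^2$ map $t\mapsto\Phi(t)\in C_b^1$, defined for small $t\ge0$, with $\Phi(0)=0$. This includes all perturbations used in [2, 3]. Put
$$D_t=(\mathrm{id}+\Phi(t))B_R,\qquad \Omega_t=(\mathrm{id}+\Phi(t))B_1,\qquad j(t)=E(D_t,\Omega_t).$$
The path is admissible if all pairs $(D_t,\Omega_t)$ are. With $h=\Phi'(0)$, its relative normal velocities are
$$\alpha(\theta)=h(\theta)\cdot\theta,\qquad \beta(\theta)=R^{-1}h(R\theta)\cdot\theta\qquad(\theta\in S).$$

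**Theorem A** (Cavallina [2, 3]).

1. Every path preserving both volumes has $j'(0)=0$.
2. If $\sigma_c\ge1$, then $(B_R,B_1)$ is a local maximum of $E$ among admissible pairs, with respect to deformations small in $C_b^1$. Moreover, an admissible path has $j''(0)<0$ if $\sigma_c>1$ and $(\alpha,\beta)\ne(0,0)$, or if $\sigma_c=1$ and $\alpha\ne0$.
3. If $\sigma_c<1$, then $(B_R,B_1)$ is a saddle: there are admissible paths with $j''(0)>0$ and admissible paths with $j''(0)<0$.

This is Theorem 2 of the thesis [3], in the precise form given at the end of its Chapter 4, together with its Theorem 1. The conditions on $\alpha,\beta$ are tacit there. They exclude paths such as rotations, on which the formula of [3] for $j''(0)$ vanishes. The last chapter of [3], on an overdetermined problem, is a separate topic and is not treated here.

### Previous work

The one-phase maximality of the ball is Pólya's theorem [10]. Cavallina treated perturbations of the core in [1], and perturbations of both boundaries in [2, 3]. The latter is the only proof of the full theorem that I know, and it is the one cited in [4].

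That proof derives the second shape derivative using the structure theorem, and solves two transmission problems in every spherical harmonic. It then proves that two sequences of coefficients are monotone in the degree. Finally, it controls the "resonance" between the boundaries through a discriminant.

In those papers, "local maximum" refers to the sign of $j''(0)$. Maximality in a neighborhood needs a further remainder estimate. For one phase, such an estimate is proved in [5] for $C^{2,\gamma}$-small perturbations; see [9] for a recent level-set approach to one-phase stability.

For $\sigma_c\ge1$, the bare inequality $E\le E_0$ can also be obtained by classical symmetrization [6, 11], as explained in Section 5. That argument gives neither the strict sign of $j''(0)$ nor the saddle.

### What is new

We deduce all of Theorem A, including maximality in a neighborhood, from two inequalities.

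**Theorem B.** Let $\sigma_c>0$ be arbitrary.

(i) Let $a,b\in C(S)$ satisfy $\delta:=\|a\|_\infty+\|b\|_\infty\le(1-R)/2$. Suppose that
$$\Omega=\{r\theta:0\le r<1+a(\theta)\},\qquad D=\{r\theta:0\le r<R(1+b(\theta))\}\tag{1}$$
form an admissible pair. Then, with $C=C(N,R,\sigma_c)$,
$$N^2\big(E(D,\Omega)-E_0\big)\le-\frac{1-m}{2}\|a\|^2-m\|a-b\|^2+C\delta\big(\|a\|^2+|m|\|b\|^2\big).\tag{2}$$

(ii) For $|z|<1-R$,
$$N^2\big(E(B_R+z,B_1)-E_0\big)\ge(1-\sigma_c)\,|B_R|\,|z|^2.\tag{3}$$

The idea behind (2) is to use a trial flux that is homogeneous of degree one. Its energy on any star-shaped pair is then exactly an integral over $S$, and the interaction of the two boundaries reduces to completing a square. We do not recover the exact value of $j''(0)$, which Theorem A does not require.

Bounding torsional rigidity by trial functions and fluxes is classical [7]. Using the constraints to discard the harmonics of degrees $0$ and $1$ goes back to Fuglede [8].

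## 2. Three standard facts

**Lower bound.** For $v\in H_0^1(\Omega)$, expanding $\int\sigma|\nabla(u-v)|^2\ge0$ gives
$$E\ge2\int_\Omega v-\int_\Omega\sigma|\nabla v|^2,\tag{4}$$
with equality for $v=u$.

**Upper bound.** Let $p\in L^2(\Omega;\mathbb R^N)$ satisfy $\operatorname{div}p=N$ in distributions. Then $NE=-\int p\cdot\nabla u\le E^{1/2}\big(\int|p|^2/\sigma\big)^{1/2}$, so
$$N^2E\le\int_\Omega\frac{|p|^2}{\sigma}.\tag{5}$$
For $(B_R,B_1)$ the solution is radial, with $N\sigma\nabla u=-x$. Thus $p=x$ gives equality, and
$$N^2(N+2)E_0=(1-m)|S|.\tag{6}$$

**The spectral gap of the sphere.** The eigenvalues of $-\Delta_S$ are $k(k+N-2)$, $k\ge0$. The eigenspaces for $k\le1$ are spanned by $1,\theta_1,\dots,\theta_N$, and the next eigenvalue is $2N$. Hence, if $g\in L^2(S)$ is orthogonal to these functions, there is $\psi\in H^1(S)$ with
$$-\Delta_S\psi=g,\qquad\|\nabla_S\psi\|^2\le\frac{\|g\|^2}{2N}.\tag{7}$$

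## 3. Proof of Theorem B

### Proof of (i)

Implied constants depend only on $N,R,\sigma_c$. Put $\varepsilon=\delta(\|a\|^2+|m|\|b\|^2)$.

**Step 1: the constraints.** Admissibility means
$$\int_S(1+a)^N=\int_S(1+b)^N=|S|,\qquad\int_S(1+a)^{N+1}\theta=0.$$
So $\int_Sa$ and $\int_Sa\theta$ are $O(\|a\|^2)$. Let $g$ be $a$ minus its orthogonal projection onto the span of $1,\theta_1,\dots,\theta_N$. Then
$$\int_Sg=0,\qquad\|g\|\le\|a\|,\qquad\|g-a\|_\infty=O(\|a\|^2),\qquad \|g\|_\infty=O(\delta).\tag{8}$$

**Step 2: the trial field.** Take $\psi$ from (7) and define
$$p(r\theta)=r\big[(1-g(\theta))\,\theta-N\nabla_S\psi(\theta)\big].$$
This field is locally square integrable, and $\operatorname{div}p=N$. Indeed, for $v\in C_c^\infty(\mathbb R^N)$, integration by parts in $r$ and on $S$ gives
$$\begin{aligned}
\int p\cdot\nabla v&=\int_S\int_0^\infty\big[(1-g)r^N\partial_rv-Nr^{N-1}\nabla_S\psi\cdot\nabla_Sv\big]\,dr\,d\theta\\
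&=-N\int_S\int_0^\infty\big[(1-g)+g\big]\,v\,r^{N-1}\,dr\,d\theta=-N\int v.
\end{aligned}$$
Insert $p$ in (5), write $1/\sigma=1-(1-\sigma_c^{-1})\mathbf 1_D$, and integrate in $r$. We obtain
$$N^2(N+2)E\le\int_Sw\,\big(1-2g+g^2+N^2|\nabla_S\psi|^2\big),\tag{9}$$
where
$$w=(1+a)^{N+2}-m(1+b)^{N+2}.$$

**Step 3: expansion.** For $|s|\le1$, the binomial theorem gives
$$(1+s)^{N+2}=1+\tfrac{N+2}{N}\big((1+s)^N-1\big)+(N+2)s^2+O(|s|^3).$$
Using only the two volume constraints, we get
$$\int_Sw=(1-m)|S|+(N+2)\big(\|a\|^2-m\|b\|^2\big)+O(\varepsilon).\tag{10}$$
Next, $w=1-m+(N+2)(a-mb)+O(a^2+|m|b^2)$. By (8),
$$\int_Swg=(N+2)\langle a-mb,a\rangle+O(\varepsilon).\tag{11}$$
Finally, $w\le1-m+C\delta$ and $1-m>0$. By (7) and (8),
$$\int_Sw\big(g^2+N^2|\nabla_S\psi|^2\big)\le(1-m)\frac{N+2}{2}\|a\|^2+O(\varepsilon).\tag{12}$$
Substitute (10)–(12) into (9), subtract (6), and divide by $N+2$:
$$\begin{aligned}
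N^2(E-E_0)&\le\|a\|^2-m\|b\|^2-2\langle a-mb,a\rangle+\frac{1-m}{2}\|a\|^2+O(\varepsilon)\\
&=-\frac{1-m}{2}\|a\|^2-m\|a-b\|^2+O(\varepsilon).\qquad\blacksquare
\end{aligned}$$

### Proof of (ii)

For the pair $(B_R+z,B_1)$, use in (4) the function
$$v_z(x)=\frac1{2N}\Big[1-|x|^2+(\sigma_c^{-1}-1)\big(R^2-|x-z|^2\big)_+\Big]\in H_0^1(B_1).$$
For $z=0$ this is the exact solution, so (4) is then an equality. The integral $\int v_z$ does not depend on $z$.

In the shell, $-N\nabla v_z=x$. At a point $x=z+y$ of the core, $-N\nabla v_z=z+y/\sigma_c$. Therefore
$$N^2\int_{B_1}\sigma|\nabla v_z|^2=\int_{B_1}|x|^2\,dx+\int_{B_R}\big(\sigma_c|z+y/\sigma_c|^2-|z+y|^2\big)\,dy.$$
The last integrand equals $(\sigma_c-1)|z|^2+(\sigma_c^{-1}-1)|y|^2$. So the right side of (4) is exactly $E_0+N^{-2}(1-\sigma_c)|B_R||z|^2$. $\blacksquare$

## 4. Proof of Theorem A

We first record two routine facts about $X=\mathrm{id}+\phi$, for $\phi$ small in $C_b^1$.

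*The derivatives exist.* Let $\sigma_0$ be the coefficient of $(B_R,B_1)$, and let $J=\det DX$. Changing variables gives $E(XB_R,XB_1)=\int_{B_1}J\,L^{-1}J$, where
$$L=-\operatorname{div}\big(\sigma_0J\,(DX)^{-1}(DX)^{-T}\nabla\,\cdot\,\big):H_0^1(B_1)\to H^{-1}(B_1).$$
The operator $L$ is invertible by the Lax–Milgram lemma. Both $J$ and $L$ depend smoothly on $\phi$, and operator inversion is smooth. Hence $E$ is smooth in $\phi$, and $j$ is $C^2$.

*The deformed pair has the form* (1). For $r\in\{R,1\}$, the map $\theta\mapsto X(r\theta)/|X(r\theta)|$ is $C^1$-close to the identity, so it is a diffeomorphism of $S$. Thus $X(\partial B_r)$ is a radial graph, and $\delta=O(\|\phi\|_\infty)$. Along a path, $X(r\theta)$ has direction $\theta+O(t)$ and length $r+t\,h(r\theta)\cdot\theta+o(t)$. Consequently, uniformly on $S$,
$$a_t=t\alpha+o(t),\qquad b_t=t\beta+o(t).\tag{13}$$

**Part 1.** Let
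$$M=\int_\Omega\frac{|x|^2}{\sigma}=\int_{B_1}\frac{|X|^2J}{\sigma_0}.$$
By (5) with $p=x$, the smooth function $M-N^2E$ of $\phi$ is nonnegative. It vanishes at $\phi=0$, so its differential vanishes there. Along a volume-preserving path, (6), (10) and (13) give
$$M=\frac1{N+2}\int_Sw=N^2E_0+O(t^2).$$
Hence $j'(0)=0$.

For an admissible path we may now insert (13) in (2), divide by $t^2/2$, and let $t\to0$. For every $\sigma_c>0$ this yields
$$N^2j''(0)\le-(1-m)\|\alpha\|^2-2m\|\alpha-\beta\|^2.\tag{14}$$

**Part 2.** Here $0\le m<1$, so the claims about $j''(0)$ follow at once from (14). Also,
$$\|a\|^2+m\|b\|^2\le3\|a\|^2+2m\|a-b\|^2.$$
So for small $\delta$ the error in (2) can be absorbed, leaving
$$N^2\big(E_0-E(D,\Omega)\big)\ge\frac{1-m}{4}\|a\|^2+\frac m2\|a-b\|^2.$$
This proves local maximality, even among all admissible pairs (1) with $a,b$ uniformly small. The maximum is strict if $\sigma_c>1$. If $\sigma_c=1$, then $E$ does not depend on $D$, and the maximum is strict in $\Omega$.

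**Part 3.** Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_R$, and let $\Phi(t)=t\chi e_1$. For small $t$ we have $(D_t,\Omega_t)=(B_R+te_1,B_1)$, which is admissible. By (3),
$$N^2j''(0)\ge2(1-\sigma_c)|B_R|>0.$$
Next let $\mathrm{id}+\Phi(t)=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ on $B_2$, with $\Phi(t)$ cut off farther out. This path is admissible, and $\alpha=\beta=\theta_1^2-\theta_2^2$. By (14),
$$N^2j''(0)\le-(1-m)\|\alpha\|^2<0.\qquad\blacksquare$$

## 5. Remark: the maximum is global

This remark is not used above, and its method is classical [6, 10, 11]. Let $\sigma_c\ge1$, and let $(D,\Omega)$ be any admissible pair with $|\partial D|=0$. Define $\rho(s)$ by $|B_{\rho(s)}|=|\{u>s\}|$, and put $f=\rho\circ u$. The coarea formula and the isoperimetric inequality give
$$\int_\Omega f|\nabla u|=\int_0^\infty\rho(s)\operatorname{Per}\{u>s\}\,ds\ge N\int_0^\infty|\{u>s\}|\,ds=NE.$$
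By Cauchy–Schwarz,
$$N^2E\le\int_\Omega f^2-(1-\sigma_c^{-1})\int_Df^2.$$
The level sets of $u$ are null, because $\Delta u$ is a nonzero constant in each phase. So $f$ has the same distribution as $|x|$ on $B_1$. Thus $\int_\Omega f^2=\int_{B_1}|x|^2$ and $\int_Df^2\ge\int_{B_R}|x|^2$, which gives $E\le E_0$.

## References

1. L. Cavallina, *Locally optimal configurations for the two-phase torsion problem in the ball*, arXiv:1701.07939.
2. L. Cavallina, *Stability analysis of the two-phase torsional rigidity near a radial configuration*, arXiv:1801.06298.
3. L. Cavallina, *Analysis of two-phase shape optimization problems by means of shape derivatives*, PhD thesis, Tohoku University, 2018, arXiv:1904.10690.
4. L. Cavallina, *A miscellanea of qualitative and symmetry properties of the solutions to the two-phase Serrin's problem*, arXiv:2411.00320.
5. L. Brasco, G. De Philippis, B. Velichkov, *Faber–Krahn inequalities in sharp quantitative form*, Duke Math. J. 164 (2015).
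6. A. Alvino, G. Trombetti, *Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri*, Ricerche Mat. 27 (1978).
7. J. B. Diaz, A. Weinstein, *The torsional rigidity and variational methods*, Amer. J. Math. 70 (1948).
8. B. Fuglede, *Stability in the isoperimetric problem for convex or nearly spherical domains in* $\mathbb R^n$, Trans. Amer. Math. Soc. 314 (1989).
9. A. Guerra, J. M. Machado, J. P. G. Ramos, *On the effective sharp stability of the Faber–Krahn inequality*, arXiv:2609.07772.
10. G. Pólya, *Torsional rigidity, principal frequency, electrostatic capacity and symmetrization*, Quart. Appl. Math. 6 (1948).
11. G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
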